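# Integral Chow rings of stacks of smooth plane curves and hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the integral Chow ring of the moduli stack of smooth plane curves of every degree, and that of the moduli stack of smooth cubic surfaces. For smooth hypersurfaces of degree $d$ and any dimension, we compute the Chow ring of the Fulghesu–Vistoli stack after inverting only $d-1$.

## 1. Introduction

We work over $\mathbb C$. Fix $n,d\ge3$ and put $m=d-1$. Let $V$ and $L$ be the standard representations of the two factors of $G=\mathrm{GL}_n\times\mathbb G_m$. Let $U\subset \mathrm{Sym}^dV^*\otimes L$ be the open set of forms defining smooth hypersurfaces. The stack
$$\mathcal X_{n,d}=[U/G]$$
classifies rank $n$ vector bundles with a smooth family of degree $d$ hypersurfaces in their projectivization. By excision,
$$A^*(\mathcal X_{n,d})=R/I,\qquad R=\mathbb Z[h,c_1,\dots,c_n],$$
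where $h=c_1(L)$, $c_i=c_i(V)$, and $I$ consists of the classes supported on the discriminant. The problem is to find $I$.

Fulghesu and Vistoli [FV] found the relations
$$\alpha_i=m^{n-i}\bigl(c_i(V^*\otimes L)-m^ic_i\bigr)\in I,\qquad 1\le i\le n.$$
Write $\mathfrak a=(\alpha_1,\dots,\alpha_n)$.

### Previous results

- For binary forms, $I=\mathfrak a$. This is the main step in Edidin and Fulghesu's computation for hyperelliptic curves [EF]. The same equality holds for quadrics, by work of Pandharipande and of Edidin–Fulghesu; see [FV, §4].
- For plane cubics, one more relation is needed, in degree 2 [FV].
- For plane quartics, one more relation is needed, in degree 3 (Di Lorenzo–Fulghesu–Vistoli [DFV]). This result is an input to Bishop's recent computation of $A^*(\mathcal M_3)$ [Bi].
- For plane curves of arbitrary degree, the rational Chow ring [FV, CUY], the Picard group [DL] and the Brauer group [DP] are known.

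To my knowledge, the integral Chow ring was not known for any pair $n,d\ge3$ other than $(3,3)$ and $(3,4)$.

### New results

A subscript $(p)$ denotes localization at the prime $p$.

**Theorem A.** *For all $n,d\geq 3$, we have $I_{(p)}=\mathfrak a_{(p)}$ if and only if $p\nmid d-1$. In particular,*
$$A^*(\mathcal X_{n,d})[\tfrac1{d-1}]=\mathbb Z[\tfrac1{d-1}][h,c_1,\dots,c_n]/(\alpha_1,\dots,\alpha_n).$$

Further relations come from the Koszul complex of the partial derivatives. The Jacobian ring of a smooth form vanishes in degree $N=n(d-2)+1$, so the degree $N$ part of this complex is exact on $U$. Put
$$K=\sum_j(-1)^j\,\Lambda^j(V\otimes L^{-1})\otimes \mathrm{Sym}^{N-jm}V^*,\qquad \kappa_r=c_r(K).$$
Then $\kappa_r\in I$ for all $r\ge1$.

**Theorem B.** *For every $d\ge3$,*
$$A^*(\mathcal X_{3,d})=\mathbb Z[h,c_1,c_2,c_3]/(\alpha_1,\alpha_2,\alpha_3,\ \kappa_r),$$
*where $r>1$ runs over the prime powers dividing $d-1$. None of these $\kappa_r$ can be omitted. If $p^a$ exactly divides $d-1$, with $a\geq1$, then*
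$$A^*(\mathcal X_{3,d})_{(p)}\cong\frac{\mathbb Z_{(p)}[h,y_1,y_2]}{\bigl(p^{2a}y_1,\ p^ay_2,\ p^{a-i}D^{p^{i-1}}\ (1\le i\le a)\bigr)}.$$
*Here $\deg y_i=i$, and $D$ is the coefficient of $z^{p-2}$ in $y_2/(1-y_1z+y_2z^2)$.*

For example, the 2-local ring for quintics is $\mathbb Z_{(2)}[h,y_1,y_2]/(16y_1,2y_2,y_2^2)$.

Now let $\mathcal P_d=[\mathbb P(U)/\mathrm{PGL}_3]$ be the moduli stack of smooth plane curves. When $3\mid d$ we need Vistoli's ring [Vi, §3], whose computation completed work of Vezzosi:
$$A^*_{\mathrm{PGL}_3}=\mathbb Z[\gamma_2,\gamma_3,\gamma_6,\rho]/(27\gamma_6-4\gamma_2^3-\gamma_3^2,\ 3\rho,\ \gamma_2\rho,\ \gamma_3\rho).$$
In this case put $R'=A^*_{\mathrm{PGL}_3}[\eta]$, where $\eta=c_1(L\otimes(\det V)^{-d/3})$. Let $e_1,e_2$ be the equivariant Chern classes of the tangent bundle of $\mathbb P^2$, and let $\pi_*$ be equivariant integration over $\mathbb P^2$. Define
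$$\varphi_d=y(y^2-e_1y+e_2)\quad\text{with } y=\eta+\tfrac d3e_1,$$
$$\beta_{ij}=\pi_*(e_1^ie_2^j\varphi_d),\qquad \kappa'_r=c_r\bigl(K\otimes V\otimes(\det V)^{d-2}\bigr).$$

**Theorem C.** *(i) If $3\nmid d$, choose integers $i,j$ with $3i+dj=1$. Then $A^*(\mathcal P_d)=A^*(\mathcal X_{3,d})/(ic_1+jh)$.*

*(ii) If $3\mid d$, then $A^*(\mathcal P_d)=R'/(\beta_{ij},\kappa'_9,\kappa'_r)$, where $0\le i\le1$, $0\le j\le2$, and $r>1$ runs over the prime powers dividing $d-1$.*

**Theorem D.** *We have $A^*(\mathcal X_{4,3})=R/(\alpha_1,\dots,\alpha_4,\kappa_3,\kappa_4)$. The Chow ring of the moduli stack of smooth cubic surfaces is the quotient of $\mathbb Z[c_1,c_2,c_3,c_4]$ by*
$$8c_1,\quad 12(c_1^2-c_2),\quad 2c_1(c_1^2-c_2),\quad 6(c_1^3-3c_3),\quad c_1(c_1^3+c_3),\quad c_1^2c_2-c_1c_3-15c_4.$$
*Here the $c_i$ are the Chern classes of the bundle with fibre $H^0(S,\omega_S^{-1})^*$ at a surface $S$.*

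For $n\ge4$ and $(n,d)\ne(4,3)$, we do not determine the extra relations at primes dividing $d-1$.

### Method

The key idea of [EF] is to restrict to a maximal torus and to cover a discriminant by spaces of factorizations of binary forms. The discriminant of plane curves has no such simple cover. We show that, at primes dividing $d-1$, it can be replaced by the resultant of two binary forms, to which the idea does apply (§4). Common-factor strata are treated in a related way in [CF].

At the other primes we compare smooth forms with Hermitian forms in an auxiliary positive characteristic (§3). This draws on the study of finite Chevalley groups through Sylow subgroups and Lang's theorem, which goes back to Quillen in cohomology and to Guillot [Gu] and Brokemper [Br] for Chow rings.

## 2. Preliminaries

We use the following standard facts about equivariant Chow groups [EG].

**Fixed points.** If a subgroup $H$ fixes a point outside a closed invariant set, then classes supported on that set restrict to zero in $A_H^*$. In particular, $I$ restricts to zero on any subgroup fixing a smooth form.

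**Tori.** For a torus $T\subset G$ and a smooth $G$-variety $Z$, we have $A_T^*(Z)=A_T^*\otimes_RA_G^*(Z)$. If $T$ is maximal, $A_T^*$ is free over $R$. Membership in an ideal of $R$ can therefore be tested in $A_T^*$, as in [EF].

**Specialization.** For a prime $\ell$, choose an isomorphism $\mathbb C\cong\overline{\mathbb Q}_\ell$. For smooth groups and varieties over $\overline{\mathbb Z}_\ell$, there are specialization maps to the equivariant Chow rings over $\overline{\mathbb F}_\ell$. They commute with pullbacks, proper pushforwards and Chern classes. This is [Fu, §20.3], applied to approximations of the Borel construction.

Equalities of ideals will be proved one prime at a time. Let $I^0\subset\mathbb Z[c_1,\dots,c_n]$ be the image of $I$ under $h\mapsto0$. It is the ideal of relations in $A^*_{\mathrm{GL}_n}(U)$. Note that
$$\alpha_i|_{h=0}=m^{n-i}\bigl((-1)^i-m^i\bigr)c_i.\tag{1}$$

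**Lemma 2.1.** *Suppose $p\nmid d$. Let $t_j$ be the Chern roots of $V$, and let $b_i$ be the elementary symmetric functions of the $t_j-h/d$. Then $I_{(p)}$ is generated by the classes $P(b_1,\dots,b_n)$ with $P\in I^0$. Homogeneous elements of $I_{(p)}$ generate it as soon as their images generate $I^0_{(p)}$.*

*Proof.* The substitution $V=V_0\otimes M$, $L=M^d$ identifies $[U/\mathrm{GL}_n]\times B\mathbb G_m$ with the stack of $d$-th roots $M$ of $L$ on $\mathcal X_{n,d}$. The latter is the complement of the zero section of a line bundle on $\mathcal X_{n,d}\times B\mathbb G_m$. Its Chow ring is thus $A^*(\mathcal X_{n,d})[z]/(dz-h)$.

Inverting $d$ gives the first assertion. It also shows that $h$ is not a zero divisor in $(R/I)_{(p)}$. Hence $I_{(p)}\cap(h)=hI_{(p)}$, and the second assertion follows by induction on degree. ∎

The subgroup $\{(z,z^d)\}\cong\mathbb G_m$ of $G$ acts trivially on $U$, and
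$$[\mathbb P(U)/\mathrm{PGL}_n]=[U/(G/\mathbb G_m)].$$
If $ni+dj=1$, the kernel of the character $(\det V)^i\otimes L^j$ maps isomorphically onto $G/\mathbb G_m$. Hence
$$A^*([\mathbb P(U)/\mathrm{PGL}_n])=A^*(\mathcal X_{n,d})/(ic_1+jh).\tag{2}$$
This proves Theorem C(i).

## 3. Proof of Theorem A

### 3.1. Hermitian forms

In this subsection we work over $\overline{\mathbb F}_\ell$. Let $V^{(\ell)}$ be the Frobenius twist of $V$, and put
$$W_\ell=\mathrm{Hom}(V^{(\ell)},V^*\otimes L).$$
Its elements are the forms $\sum a_{ij}x_i^\ell x_j$. Let $O\subset W_\ell$ be the open set of isomorphisms.

By Lang's theorem, $O$ is a single $\mathrm{GL}_n$-orbit with étale orbit map. The stabilizer $\Gamma$ of a point is conjugate to the finite unitary group, so
$$|\Gamma|=\ell^{n(n-1)/2}\prod_{i=1}^n|(-\ell)^i-1|.$$
The stabilizer in $G$ projects isomorphically onto $\Gamma\cdot\mathbb G_m\subset \mathrm{GL}_n$. Thus $[O/G]=B(\Gamma\cdot\mathbb G_m)$.

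**Lemma 3.1.** *The kernel of $R\to A_G^*(O)$ is contained in the ideal generated by the classes $c_i(V^*\otimes L)-\ell^ic_i$.*

*Proof.* Restrict to the maximal torus. Write $V^{(\ell)}=A_1\oplus\dots\oplus A_n$ as a sum of characters, and put $B=V^*\otimes L$. Build $O$ by choosing the map on $A_1,\dots,A_n$ in turn. Step $i$ removes a subbundle from a vector bundle, so it imposes the single relation
$$c_{n-i+1}\bigl(A_i^*\otimes(B-A_1-\dots-A_{i-1})\bigr).$$
Modulo the stated ideal, $c(B)=c(V^{(\ell)})$. The relation then becomes the top Chern class of $A_i^*\otimes(A_i\oplus\dots\oplus A_n)$. This is zero because the bundle has a trivial summand. ∎

### 3.2. A common symmetry group

Let $p\nmid m$, and put $\nu=-m$ and $s=v_p(d)$. Choose an integer $M$ larger than $v_p(\nu^i-1)$ for all $1\le i\le n$. By Dirichlet's theorem there is a prime $\ell>n$ with $\ell\equiv m\pmod{p^M}$.

Let $e$ be the order of $\nu$ modulo $p$, or modulo $4$ if $p=2$. Write $n=ek+k'$ with $0\le k'<e$. Let $\sigma\in S_n$ consist of $k$ cycles of length $e$ and $k'$ further fixed points. Set
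$$f_j=\sum_i x_i^jx_{\sigma(i)}.$$

The form $f_m$ is smooth in characteristic zero. Indeed, at a critical point the numbers $w_i=x_i^mx_{\sigma(i)}$ satisfy $w_{\sigma^{-1}(i)}=-mw_i$, so they all vanish. Since $m\geq2$, the equation $\partial_if_m=0$ then gives $x_{\sigma^{-1}(i)}=0$ for each $i$.

Let $H$ be the finite group generated by the permutation matrices commuting with $\sigma$ and the diagonal matrices of $p$-power order fixing $f_m$. A cycle of length $j$ contributes a cyclic diagonal group whose order is the $p$-part of $\nu^j-1$. The nonzero entries of elements of $H$ are $p^M$-th roots of unity. Therefore $H$ also fixes $f_\ell$, and reduction modulo $\ell$ embeds $H$ in the stabilizer $\Gamma$ of $f_\ell\in O$.

**Lemma 3.2.** *The index $[\Gamma:H]$ is prime to $p$.*

*Proof.* We have $v_p|\Gamma|=\sum_{i\le n}v_p(\nu^i-1)$. Lifting the exponent gives $v_p(\nu^{ej}-1)=v_p(\nu^e-1)+v_p(j)$. The indices divisible by $e$ therefore contribute
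$$k\,v_p(\nu^e-1)+v_p(k!).$$
The remaining indices contribute nothing, unless $p=e=2$, when they contribute $k+k'$. On the other hand, $|H|$ is divisible by the $p$-part of $(\nu^e-1)^k(\nu-1)^{k'}e^kk!$. Hence $v_p|H|\ge v_p|\Gamma|$. ∎

### 3.3. The comparison

Put $\widetilde H=H\cdot\mathbb G_m$. The scalars in $H$ form $\mu_{p^s}$, so $\chi(gz)=z^{p^s}$, for $g\in H$ and $z\in\mathbb G_m$, defines a character of $\widetilde H$. The integers $d'=d/p^s$ and $\ell'=(\ell+1)/p^s$ are prime to $p$, and
$$d'/\ell'\equiv1\pmod{p^{M-s}}.$$
The group $\widetilde H$ fixes $f_m$ if it acts on $L$ through $\chi^{d'}$. It fixes $f_\ell$ if it acts on $L$ through $\chi^{\ell'}$.

Let $P(h,c)\in I$ be homogeneous. Since $f_m$ is smooth, $P(d'c_1(\chi),c)=0$ in $A^*_{\widetilde H}$. By specialization, the same holds in characteristic $\ell$. Thus $P((d'/\ell')h,c)$ pulls back to zero under the map
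$$B\widetilde H\longrightarrow B(\Gamma\cdot\mathbb G_m)=[O/G].$$
This map is finite étale of degree prime to $p$, by Lemma 3.2. The projection formula shows that its pullback is injective after localizing at $p$. Lemma 3.1 now gives
$$P((d'/\ell')h,c)\in\bigl(c_i(V^*\otimes L)-\ell^ic_i:\ 1\le i\le n\bigr)R_{(p)}.$$
Since $m$ is a unit at $p$, it follows that
$$P\in\mathfrak a_{(p)}+p^{M-s}R_{(p)}.$$
This holds for all large $M$. Each graded piece of $(R/\mathfrak a)_{(p)}$ is a finitely generated $\mathbb Z_{(p)}$-module, so $P\in\mathfrak a_{(p)}$.

### 3.4. The converse

Suppose $p\mid m$. Let $T$ be the torus scaling $x_2,\dots,x_n$ and acting trivially on $x_1$ and $L$. By (1), $\mathfrak a$ maps to zero in $A_T^*/p$.

Consider the span of the monomials in which the exponents of $x_2,\dots,x_n$ are all divisible by $p$. Since $d\equiv1\pmod p$, every form in this span is divisible by $x_1$. Since $n\ge3$, every such form is singular. The class of this subspace therefore lies in $IA_T^*$.

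That class is the product of the weights of the remaining monomials, and each of these weights is nonzero modulo $p$. Hence $I_{(p)}\ne\mathfrak a_{(p)}$. ∎

## 4. Proof of Theorem B

Let $n=3$. By Theorem A we need only treat a prime $p\mid m$. Let $q=p^a$ be the largest power of $p$ dividing $m$, and localize all rings at $p$.

Let $T=\mathbb G_m^2$ act trivially on $L$, and on the coordinates $x_0,x_1,x_2$ through the characters $1,X,Y$. Put $u=c_1(X)$, $v=c_1(Y)$ and $E=\mu_q^2\subset T$. Restriction to $E$ gives
$$\mathrm{res}:R\to\Lambda=(\mathbb Z/q)[u,v],\qquad h,c_3\mapsto0,\quad c_1\mapsto-u-v,\quad c_2\mapsto uv.$$
Define
$$t=u-v,\qquad \delta=v^p-t^{p-1}v,\qquad \delta_i=p^{a-i}\delta^{p^{i-1}}\quad(1\le i\le a).$$
Let $J_i=(\delta_1,\dots,\delta_i)\subset\Lambda$, with $J_0=0$ and $J=J_a$. We will show that $\mathrm{res}(I)$ generates exactly $J$.

### 4.1. Chern class computations

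Consider the virtual representation of $E$
$$\Theta=\frac mq\,(Y-1)\sum_{j=0}^{q-1}(X/Y)^j.$$
Its character at $(X,Y)=(\zeta,\omega)$ is $m(\zeta-1)$ if $\zeta=\omega$, and zero otherwise.

**Lemma 4.1.** *For every character $\lambda$ of $E$, we have $c(\lambda\Theta)\equiv1\pmod J$. For $1\le i\le a$,*
$$c(\lambda\Theta)\equiv1+\epsilon_i\delta_i+(\text{terms of degree}>p^i)\pmod{J_{i-1}},$$
*where $\epsilon_i$ is a unit independent of $\lambda$.*

*Proof.* Put $F_q(z)=\prod_{j=0}^{q-1}(z+jt)$ and $w=z^p-t^{p-1}z$. We first prove a form of Bauer's classical congruence:
$$F_q\equiv w^{q/p}+(q/p)\,t\,Q(w,t)\pmod q\tag{3}$$
for some integer polynomial $Q$, with $Q=0$ if $p$ is odd.

Directly, $F_p\equiv w\pmod p$. For $p=2$, also $F_4\equiv w^2-2t^2w\pmod4$. Taylor expansion gives
$$F_{pq}(z)=\prod_{j=0}^{p-1}F_q(z+jqt)\equiv F_q^p+\binom p2qt\,F_q'F_q^{p-1}\pmod{pq}.$$
The last term vanishes modulo $pq$ if $p$ is odd. It also vanishes if $p=2$ and $q\ge4$, because $F_q$ is then a square modulo 2. Now (3) follows by induction.

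Work in the completion of $\Lambda$ by degree, and set $z=1+c_1(\lambda)$. Then $w$ and $F_q(z)$ have constant term 1, and
$$c(\lambda\Theta)=\bigl(F_q(z+v)/F_q(z)\bigr)^{m/q}.$$
Since $w(z+v)\equiv w+\delta\pmod p$, congruence (3) gives
$$F_q(z+v)-F_q(z)\equiv(w+\delta)^{q/p}-w^{q/p}\pmod{t\delta_1}.$$
This proves the case $i=1$, with $\epsilon_1=m/q$. The difference is a multiple of $\delta$, and $F_q(z)-w^{q/p}$ is a multiple of $q/p$. Therefore
$$c(\lambda\Theta)\equiv(1+\delta/w)^{m/p}\pmod{J_1}.$$

We have $v_p\binom{m/p}{j}\ge a-1-v_p(j)$, with equality when $j=p^{i-1}$ and $i\le a$. Hence, for $p^{i-1}\le j<p^i$, the term $\binom{m/p}{j}\delta^j$ is a multiple of $\delta_i$, and it is a unit multiple when $j=p^{i-1}$. For $j\ge p^{a-1}$ it is a multiple of $\delta_a$. The remaining assertions follow. ∎

Let $S_j=\mathrm{Sym}^j(X\oplus Y)$ be the space of binary forms of degree $j$ in $x_1,x_2$, with $S_{-1}=0$.

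**Lemma 4.2.** *In the representation ring of $E$, we have $K=Y^{-3}\Theta$. For $1\le r\le m$,*
$$S_{m+d-r}-S_{d-r}-S_{m-r}=(XY)^{-1}S_{r-2}^*+Y^{-r}\Theta.$$

*Proof.* We compare characters at $(\zeta,\omega)$. The character of $K$ is the coefficient of $z^{3m-2}$ in
$$\frac{(1-z^m)(1-\zeta^{-1}z^m)(1-\omega^{-1}z^m)}{(1-z)(1-\zeta z)(1-\omega z)}.$$
Unless $\zeta=\omega\ne1$, this is a polynomial of degree $3m-3$. If $\zeta=\omega\ne1$, it is such a polynomial plus $m(1-\zeta^{-1})/(1-\zeta z)$, and the coefficient is $m\zeta^{-3}(\zeta-1)$. This proves the first identity.

For the second, suppose $\zeta\ne\omega$. The character of $S_j$ is $(\zeta^{j+1}-\omega^{j+1})/(\zeta-\omega)$, and both sides equal $-(\zeta^{1-r}-\omega^{1-r})/(\zeta-\omega)$. If $\zeta=\omega$, the character of $S_j$ is $(j+1)\zeta^j$, and both sides equal $(r-1)\zeta^{-r}+m\zeta^{-r}(\zeta-1)$. ∎

### 4.2. From plane curves to binary forms

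Let $\Omega\subset S_m\times S_d$ be the open set of coprime pairs $(f,g)$ with $f$ squarefree and $f(1,0)\ne0$.

**Lemma 4.3.** *Every element of $I$ vanishes in $A_T^*(\Omega)$.*

*Proof.* Consider the $T$-equivariant family
$$x_0^d+x_0f+\varepsilon g$$
over $S_m\times S_d\times\mathbb A^1$, where $T$ acts trivially on $\varepsilon$. Let $\Sigma$ be the closure of the set of singular members with $\varepsilon\ne0$. We claim that $\Sigma$ misses $\Omega\times\{0\}$.

Otherwise there is a formal arc $(f,g,\varepsilon)$ centred on $\Omega\times\{0\}$, with $\varepsilon$ not identically zero, together with an arc $(x_0:x_1:x_2)$ of singular points. Normalize the coordinates so that they are regular and not all zero at the centre. The singularity equations give
$$dx_0^m+f=0,\qquad \varepsilon g=mx_0^d,\qquad x_0\nabla f+\varepsilon\nabla g=0.$$
By the first two, $x_0$ and $f(x_1,x_2)$ vanish at the centre. Coprimality then makes $g(x_1,x_2)$ a unit. Hence $\operatorname{ord}\varepsilon=d\operatorname{ord}x_0>\operatorname{ord}x_0$. By the third equation, $\nabla f$ vanishes at the centre. This contradicts squarefreeness and proves the claim.

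On the complement of $\Sigma$, an element of $I$ vanishes away from the divisor $\varepsilon=0$. It is therefore pushed forward from that divisor. The normal bundle is equivariantly trivial, so by the self-intersection formula the element restricts to zero on the divisor. The divisor contains $\Omega$. ∎

**Lemma 4.4.** *We have $\mathrm{res}(I)\subset J$.*

*Proof.* By Lemma 4.3, it suffices to consider $T$-equivariant classes supported on the complement of $\Omega$. The $E$-fixed point $(x_1^m+x_2^m,0)$ lies outside the loci where $f(1,0)=0$ or $f$ is not squarefree. Classes supported on these two loci therefore restrict to zero. So we may work on $\Omega'=\{f(1,0)\ne0\}$ and consider only pairs with a common factor.

For $1\le r\le m$, let $Z_r\subset\Omega'$ be the locus where $\deg\gcd(f,g)\ge r$. Put $Z_{m+1}=\emptyset$ and
$$\widetilde Z_r=\{([e],f,g)\in\mathbb P(S_r)\times\Omega':\ e\mid f,\ e\mid g\}.$$
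Normalize $e$ by $e(1,0)=1$. The coordinates $(e,f/e,g/e)$ identify $\widetilde Z_r$ with an open subset of a representation of $T$.

The map $\widetilde Z_r\to Z_r$ is proper. Every field-valued point of $Z_r\setminus Z_{r+1}$ has a unique lift, given by the greatest common divisor. Thus $Z_r$ is irreducible of codimension $r$, and $A_*^T(Z_r\setminus Z_{r+1})$ is generated over $A_T^*$ by the fundamental class. By excision, the classes $[Z_r]$ generate all classes supported on $Z_1$.

The locus $Z_r$ is where Sylvester's map
$$S_{d-r}\oplus S_{m-r}\to S_{m+d-r},\qquad (A,B)\mapsto Af+Bg,$$
fails to be injective. It has the expected codimension.

It also occurs with multiplicity one. Over $Z_r\setminus Z_{r+1}$ the kernel is a line, spanned by a coprime pair $(A,B)$. For such a pair, the linear map $(f,g)\mapsto Af+Bg$ has kernel of dimension $r+1$, so it is surjective. The incidence scheme $\{Af+Bg=0\}$ in $\mathbb P(S_{d-r}\oplus S_{m-r})\times\Omega'$ is therefore smooth at these points, and this part of it maps birationally to $Z_r$.

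Porteous' formula [Fu, §14.4] now gives
$$[Z_r]=c_r(S_{m+d-r}-S_{d-r}-S_{m-r}).$$
By Lemmas 4.1 and 4.2, its restriction is congruent modulo $J$ to $c_r((XY)^{-1}S_{r-2}^*)$. This vanishes, because the representation has rank $r-1$. ∎

### 4.3. Generators

**Proposition 4.5.** *Let $k_1,\dots,k_a\in I$ be homogeneous, with $\mathrm{res}(k_i)$ congruent to a unit multiple of $\delta_i$ modulo $J_{i-1}$. Then $I_{(p)}=(\alpha_1,\alpha_2,\alpha_3,k_1,\dots,k_a)$.*

*Proof.* By Lemma 2.1 we may set $h=0$. By (1), $\mathfrak a$ becomes $(q^2c_1,qc_2,c_3)$.

The smooth form
$$x_0^d+x_0x_1^m+x_1x_2^m$$
is fixed by $\mu_{q^2}$ acting on the coordinates with weights $(0,-m,1)$. In $A^*_{\mu_{q^2}}=\mathbb Z[\tau]/(q^2\tau)$ we have
$$c_1=(m-1)\tau,\qquad c_2=-m\tau^2,\qquad c_3=0.$$
Call a homogeneous class $P$ *admissible* if $\mathrm{res}(P)\in J$ and $P$ vanishes on $\mu_{q^2}$. Homogeneous elements of $I^0$ are admissible, by Lemma 4.4. We show that every admissible $P$ lies in the stated ideal.

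The $\mathrm{res}(k_i)$ generate $J$, and $\Lambda$ is free over $(\mathbb Z/q)[c_1,c_2]$. Hence $P\in(k_1,\dots,k_a,q,c_3)$. Modulo the stated ideal, $P$ is therefore of the form $q\lambda c_1^j$ with $\lambda\in\mathbb Z_{(p)}$. Vanishing on $\mu_{q^2}$ forces $q\mid\lambda$ if $j>0$, and $\lambda=0$ if $j=0$. So this remainder lies in $\mathfrak a$. ∎

By Lemmas 4.1 and 4.2, the proposition applies to $k_i=\kappa_{p^i}$. Together with Theorem A, this proves the presentation in Theorem B.

The $\alpha_j$ restrict to zero in $\Lambda$, and all relations of degree less than $p^i$ restrict into $J_{i-1}\subset p^{a-i+1}\Lambda$. But $\mathrm{res}(\kappa_{p^i})\notin p^{a-i+1}\Lambda$. Hence $\kappa_{p^i}$ cannot be omitted.

For the local presentation, set $h=0$, $y_1=c_1$ and $y_2=c_2+mc_1^2$. Then $\mathfrak a=(q^2y_1,qy_2,c_3)$, and $y_2$ vanishes on $\mu_{q^2}$. Moreover,
$$\mathrm{res}(D)=\pm uv\,\frac{u^{p-1}-v^{p-1}}{u-v}\equiv\pm\delta\pmod p.$$
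Thus $p^{a-i}D^{p^{i-1}}$ restricts to $\pm\delta_i$ and is admissible. The proof above shows that it lies in $I^0$, and then that these classes can serve as the $k_i$. Lemma 2.1 restores the variable $h$. ∎

## 5. Proof of Theorem C(ii)

Let $3\mid d$. The character $L'=L\otimes(\det V)^{-d/3}$ identifies $G/\mathbb G_m$ with $G'=\mathrm{PGL}_3\times\mathbb G_m$. So $A^*(\mathcal P_d)=R'/I'$ for an ideal $I'$.

By the Euler sequence, $\varphi_d$ is the top Chern class of $V^*\otimes L\otimes\mathcal O(m)$ on $\mathbb P^2$. Over $U$, the gradient is a nowhere vanishing section of this bundle, so $\beta_{ij}\in I'$. The twisted Koszul complex defining $\kappa'_r$ is $G'$-equivariant and exact on $U$, so $\kappa'_r\in I'$. It remains to show that these classes generate.

### The primes $p\ne3$

Restriction to $\mathrm{SL}_3\times\mathbb G_m$ gives an isomorphism $R'_{(p)}\cong R_{(p)}/(c_1)$ [Vi, §3]. It sends $I'$ into the image of $I$. It therefore suffices to show that our classes generate that image.

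Put $\xi=c_1(\mathcal O(1))$. Modulo $c_1$ we have
$$e_1=3\xi,\qquad e_2=3\xi^2+c_2,\qquad \varphi_d=\alpha_1\xi^2+\alpha_2\xi+\alpha_3.$$
Hence $\beta_{00},\beta_{10},\beta_{01}$ generate the image of $\mathfrak a$. If $p\nmid m$, Theorem A finishes the proof.

If $p\mid m$, the restriction of $K\otimes V$ to $E$ is a sum of three terms $\lambda\Theta$. Lemma 4.1 gives
$$\mathrm{res}\,c_{p^i}(K\otimes V)\equiv3\epsilon_i\delta_i\pmod{J_{i-1}},$$
and Proposition 4.5 applies.

### The prime $3$

Localize at 3, and let $\mathfrak b=(\beta_{ij})$. We have $A^*_{G'}(\mathbb P^2)=\mathbb Z[e_1,e_2,\eta]$. In this ring,
$$c_2(\operatorname{End}V)=-2(e_1^2-3e_2),\qquad c_6(\operatorname{End}V)=-e_2^2(e_1^2-4e_2).$$
So it is generated as an $R'$-module by the $e_1^ie_2^j$ with $i\le1$ and $j\le2$. Thus $\mathfrak b$ consists of all pushforwards of multiples of $\varphi_d$.

Choose $M,\ell,H$ as in §3 for $p=3$. Define $\mathfrak b_\ell\subset R'$ in the same way as $\mathfrak b$, using $\varphi_{\ell+1}$. Regard $W_\ell$ as a representation of $G'$ by setting $L=L'\otimes(\det V)^{(\ell+1)/3}$.

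*Step 1: relations in characteristic $\ell$.* Consider the subbundle
$$\{(b,[x]):b(x^{(\ell)})=0\}\subset W_\ell\times\mathbb P^2.$$
Its class is $\varphi_{\ell+1}$. Over a nonzero degenerate $b$, its reduced geometric fibre is a point or a line.

On the Borel construction, each such fibre has a point of degree at most 2 after a purely inseparable extension. It thus has a closed point of degree prime to 3. Pushforward is therefore 3-locally surjective over the nonzero degenerate forms. Hence the relations in $A^*_{G'}(O)$ are generated by the specialization of $\mathfrak b_\ell$ and the class $c_9(W_\ell)$ of the origin.

The character of $W_\ell$ is that of a virtual representation in characteristic zero, obtained by replacing $V^{(\ell)}$ with the Adams operation $\psi^\ell V$. So $c_9(W_\ell)$ is the specialization of a class $\omega_\ell\in R'$ that is monic of degree 9 in $\eta$.

*Step 2: specialization is injective on $R'$.* Vistoli proves that $A^*_{\mathrm{PGL}_3}$ injects into the product of the Chow rings of the classifying stacks of the maximal torus and of the subgroup $\mathbb Z/3\times\mu_3$ [Vi, §9]. Specialization is an isomorphism on these two rings, which gives injectivity.

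It follows, by division with remainder in $\eta$, that a class of $R'$ whose specialization is divisible by $c_9(W_\ell)$ is itself divisible by $\omega_\ell$.

*Step 3: transfer.* The character $\bar\chi=\chi\cdot(\det)^{-3^{s-1}}$ descends to $\widetilde H/\mathbb G_m\subset\mathrm{PGL}_3$. This group fixes $f_m$ when $L'=\bar\chi^{d'}$, and fixes $f_\ell$ when $L'=\bar\chi^{\ell'}$. By Lemma 3.2, it has index prime to 3 in the stabilizer of $f_\ell$ in $G'$.

Let $P(\eta)\in I'$. As in §3.3, the specialization of $P((d'/\ell')\eta)$ vanishes in $A^*_{G'}(O)$. Steps 1 and 2 give $P((d'/\ell')\eta)\in\mathfrak b_\ell+(\omega_\ell)$. Since $\varphi_{\ell+1}\equiv\varphi_d\pmod{3^{M-1}}$ and $s\ge1$, we obtain
$$I'\subset\mathfrak b+(\omega_\ell)+3^{M-s}R'.\tag{4}$$

*Step 4: replacing $\omega_\ell$.* By (4) and degree reasons, $\kappa_9'\equiv\lambda\omega_\ell$ modulo $\mathfrak b+3^{M-s}R'$ for some $\lambda\in\mathbb Z_{(3)}$. Apply the map $R'\to\mathbb F_3[\eta]$ that forgets $\mathrm{PGL}_3$. It kills $\mathfrak b$, because the Chern numbers of $\mathbb P^2$ are 9 and 3. It sends $\omega_\ell$ to $\eta^9$. It sends $\sum_r\kappa_r'$ to
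$$(1-\eta)^{-9\binom{2m}2}(1-2\eta)^{9\binom m2}=1+m^2\eta^9+\cdots.$$
Thus $\lambda\equiv m^2\pmod 3$ is a unit. We may therefore replace $\omega_\ell$ by $\kappa'_9$ in (4). Letting $M$ tend to infinity gives $I'=\mathfrak b+(\kappa_9')$ at the prime 3. ∎

## 6. Proof of Theorem D

Let $(n,d)=(4,3)$. By Theorem A and Lemma 2.1, we may localize at 2 and set $h=0$. Then $\mathfrak a=(8c_1,4c_2,2c_3,c_4)$.

**Lemma 6.1.** *We have $\kappa_4\equiv c_1c_3\pmod{(2,c_4)}$ and $\kappa_3\equiv2c_1c_2\pmod{(4,c_3)}$.*

*Proof.* First restrict to $\mu_2^3$, with $V^*=1+X+Y+Z$. At an element with $j$ eigenvalues $-1$, the character of $K$ is the coefficient of $z^5$ in $(1+z)^{4-2j}(1+z^2)^j$. This is $0$ for $j\le2$ and $-24$ for $j=3$. Hence
$$K=-3(1-X)(1-Y)(1-Z).$$
Let $u,v,w$ be the first Chern classes of $X,Y,Z$. The polynomial
$$F(z)=z(z+u+v)(z+u+w)(z+v+w)$$
is additive modulo 2. So, modulo 2, we have $c(K)=(1+F(u)/F(1))^3$ and $F(u)=uvw(u+v+w)$. This proves the first congruence.

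Next restrict to $\mathbb G_m^2$, with $V^*=1+1+X+Y$. Then $K$ is the coefficient of $z^5$ in
$$\frac{(1+z)^2(1-X^{-1}z^2)(1-Y^{-1}z^2)}{(1-Xz)(1-Yz)}.$$
By partial fractions, $XY\cdot K=\phi(X,Y)+\phi(Y,X)$, where
$$\phi(X,Y)=\frac{X^6Y(1+X^{-1})^2(1-X^{-3})(1-X^{-2}Y^{-1})}{1-Y/X}.$$
Expanding,
$$\phi(e^u,e^v)=\frac{12u(2u+v)}{u-v}\Bigl(1+3u+\frac{21u^2+uv}4+\cdots\Bigr).$$
Put $\sigma_1=u+v$ and $\sigma_2=uv$. The class $XY\cdot K$ has rank zero and
$$\mathrm{ch}_1=24\sigma_1,\qquad \mathrm{ch}_2=72\sigma_1^2-36\sigma_2,\qquad \mathrm{ch}_3=126\sigma_1^3-183\sigma_1\sigma_2.$$
Its first three Chern classes are therefore
$$24\sigma_1,\qquad216\sigma_1^2+36\sigma_2,\qquad828\sigma_1^3+498\sigma_1\sigma_2.$$
The first two vanish modulo 4, so twisting by a line bundle does not change the third modulo 4. This proves the second congruence. ∎

We use four groups that fix smooth cubic forms. The first three permute the variables of the Fermat cubic. The last fixes $x_1^3+x_1x_2^2+x_2x_3^2+x_3x_4^2$.

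| Group | Chern roots of $V$ |
|---|---|
| $\langle(12),(34)\rangle$ | $0,\ 0,\ u,\ v$ |
| $\langle(12)(34),(13)(24)\rangle$ | $0,\ u,\ v,\ u+v$ |
| $\langle(1234)\rangle$ | $0,\ \tau,\ 2\tau,\ 3\tau$ |
| $\mu_8$ | $0,\ 4\tau,\ -2\tau,\ \tau$ |

Let $I^\flat\supset I^0$ be the ideal of classes vanishing on all four groups, and let $P\in I^\flat$ be homogeneous of degree $j>0$.

Modulo 2, the kernels of the first two restrictions are $(c_3,c_4)$ and $(c_1,c_4)$, since the remaining Chern classes are algebraically independent. Hence $I^\flat\subset(2,c_4,c_1c_3)$. In particular, the coefficient of $c_3$ in $\kappa_3$ is even.

By Lemma 6.1, we can reduce $P$ modulo $\mathfrak a+(\kappa_4)$ to twice a polynomial in $c_1,c_2$. Using $\kappa_3$, we reduce it further to
$$2\lambda c_1^j+2\mu c_2^{j/2},$$
where the second term is absent for odd $j$. On the third group $c_1=2\tau$ and $c_2=-\tau^2$, so $\mu$ is even and the second term lies in $\mathfrak a$. On the fourth group $c_1=3\tau$, so $4\mid\lambda$ and the first term lies in $\mathfrak a$. Therefore
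$$I^0=I^\flat=\mathfrak a+(\kappa_3,\kappa_4).$$
This proves the first assertion of Theorem D.

The table shows that $2c_1c_2+4c_1^3$ and $c_1c_3$ lie in $I^\flat$. They also satisfy the congruences of Lemma 6.1. By the same argument, they can replace $\kappa_3$ and $\kappa_4$.

By (2), we obtain the moduli stack by imposing $L=\det V$, that is, $h=c_1$. Adjunction then identifies $V^*$ with the bundle of anticanonical sections. The $\alpha_i$ become
$$8c_1,\qquad12(c_1^2-c_2),\qquad2c_1^3+4c_1c_2-18c_3,\qquad c_1^2c_2-c_1c_3-15c_4.$$
At the prime 2 and modulo $8c_1$, the classes of Lemma 2.1 are
$$b_1=5c_1,\qquad b_2=c_2+5c_1^2,\qquad b_3=c_3+2c_1c_2-c_1^3.$$
The extra relations $2b_1b_2+4b_1^3$ and $b_1b_3$ thus generate the same ideal as $2c_1(c_1^2-c_2)$ and $c_1(c_1^3+c_3)$. These two classes are multiples of $c_1$, so they also vanish at every odd prime. Finally, the first of them reduces $\alpha_3$ to $6(c_1^3-3c_3)$. This gives the stated presentation. ∎
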